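\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Itheorem}{Main results (informal summary)}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
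\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unu}{\underline{u}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Span}{span}

\title{Phase-locked breathers in the damped and driven\\ sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sine-Gordon breather on the real line survives weak damping if the equation is driven periodically in time. This has been predicted by formal perturbation theory since the work of Kaup and Newell in 1978. Each simple zero of an explicit Melnikov function yields an exact time-periodic solution that is exponentially localized on a small oscillating background. The sign of the slope at the zero decides whether this solution is asymptotically stable in the energy space, up to translations, or unstable. The breather need not be small, and only the resonant frequencies $1/n$ are excluded. For a sinusoidal drive we show that the locking threshold of Lomdahl and Samuelsen is sharp in the limit of weak damping. The main obstacle is that infinitely many harmonics of the breather lie in the essential spectrum. We follow the associated spatial exponents off the imaginary axis during the bifurcation. An explicit second-order Darboux transformation supplies the required nondegeneracy.
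\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with time-periodic, spatially localized solutions of the damped and driven sine-Gordon equation
\begin{align}\label{eq:SG}
u_{tt}-u_{xx}+\sin u=\eps\big(F(t)-u_t+g(u)\big),\qquad x\in\R.
\end{align}
Here $u$ is real-valued, $\eps>0$ is small, and the drive $F$ is smooth with period $T=2\pi/\omega$, where $0<\omega<1$. The smooth function $g$ satisfies $g(0)=g'(0)=0$ and allows for a perturbation of the nonlinearity. The classical case is $F(t)=\Gamma\cos\omega t$ and $g=0$. It describes a long Josephson junction under an alternating bias current, a charge-density wave in an oscillating electric field, and a continuous chain of shaken pendula~\cite{KN,KM,MS}.

For $\eps=0$ the equation is integrable and has the \emph{breather} solution
\begin{align}\label{eq:breather}
B(x,t)=4\arctan\left(\frac{\beta\sin\omega t}{\omega\cosh\beta x}\right),\qquad \beta=\sqrt{1-\omega^2}.
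\end{align}
The breather is orbitally stable as a solution of the unperturbed equation~\cite{MP}, but it is very fragile under changes of the equation. Every harmonic $n\omega$ with $|n|\omega>1$ is the frequency of a linear wave, so a perturbed breather has infinitely many channels through which to radiate. Denzler~\cite{Denzler} and Birnir, McKean and Weinstein~\cite{BMW} showed that, apart from a few exceptions, analytic perturbations of the nonlinearity destroy the breather family. Small single-bump breathers are absent for generic odd analytic nonlinearities~\cite{GGSZ}, in line with the prediction of Segur and Kruskal~\cite{SK}.

A drive can replace the lost energy. Kaup and Newell~\cite{KN} argued in 1978 that a small breather locks its phase to a periodic field. Lomdahl and Samuelsen~\cite{LS} treated arbitrary amplitudes by an energy balance. They obtained a threshold for $\Gamma$ above which the breather should persist, and tested it numerically. Such \emph{phase-locked breathers} are a standard part of soliton perturbation theory~\cite{KM}, and they have been proposed as a way to observe breathers in Josephson junctions~\cite{DS}.

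We are not aware of a proof that these solutions exist on the line, or that they are stable. The closest rigorous results concern settings without the resonance described above. Birnir and Grauer~\cite{BG} study the attractor of the damped and driven equation on a bounded interval, where the spectrum is discrete. On lattices~\cite{SM} and in specially designed periodic media~\cite{BCLS}, breathers are constructed by placing the harmonics outside the spectrum. Our goal is to solve the problem for~\eqref{eq:SG} itself.

\begin{Itheorem}
Let $0<\omega<1$ with $1/\omega\notin\N$, and let $\eps>0$ be small.
\begin{itemize}
\item[(i)] \emph{(Existence).} Each simple zero of an explicit function $\cM$, depending only on $\omega$ and $F$, yields a $T$-periodic solution of~\eqref{eq:SG} close to a time shift of $B$. It converges exponentially to a small homogeneous oscillation as $|x|\to\infty$.
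\item[(ii)] \emph{(Stability).} If $\cM'$ is negative at the zero, this solution attracts all nearby solutions exponentially, up to a translation in $x$. If $\cM'$ is positive, it is unstable.
\item[(iii)] \emph{(Threshold).} For $F(t)=\Gamma\cos\omega t$, a stable and an unstable breather exist above the threshold of Lomdahl and Samuelsen. Below it, no $T$-periodic solution is close to a shift of $B$.
\end{itemize}
\end{Itheorem}

\begin{Remark}
For $\omega$ near $1$, the envelope of a small solution of~\eqref{eq:SG} formally obeys the Lugiato--Lefever equation~\cite{KN}. Stable solitons of that equation were constructed by Bengel~\cite{Bengel} for constant forcing and by Bengel and de Rijk~\cite{BdR} for spatially periodic forcing. The envelope approximation discards the resonant harmonics and holds on finite time intervals only, so these results do not yield breathers of~\eqref{eq:SG}.
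\end{Remark}

\paragraph*{Function spaces.} Let $\T=\R/T\Z$, and let $\cH=H^1(\R)\times L^2(\R)$ be the energy space. For a function $u(x,t)$ we write $\mathbf{u}(t)=(u(\cdot,t),u_t(\cdot,t))$. For $s\in\N_0$ and $\nu\in\R$, let $X^s_\nu$ be the Banach space of continuous functions $f\colon\R\to H^s(\T)$ for which
\[
\|f\|_{s,\nu}=\sup_{x\in\R}\eu^{\nu|x|}\|f(x,\cdot)\|_{H^s(\T)}
\]
is finite. We fix $\mu=\beta/2$ and use the bilinear pairing $\langle f,p\rangle=\int_\R\int_0^T fp\de t\de x$. The words \emph{even} and \emph{odd} always refer to $x$. Spaces are complexified when spectra are discussed. Constants $C$ and symbols $\cO$ are uniform in $\eps$.

\paragraph*{Outline of paper.} Section~\ref{sec:results} states the results and explains the method. Section~\ref{sec:linear} describes the linearization about $B$. The phase-locked breathers are constructed in Section~\ref{sec:existence}, and their stability is determined in Section~\ref{sec:stability}. Appendix~\ref{app} contains the explicit computations.

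\section{Main results}\label{sec:results}

Throughout the paper we assume that
\begin{align}\label{eq:ass}
0<\omega<1,\quad 1/\omega\notin\N,\quad F\in C^\infty(\T,\R),\quad g\in C^\infty(\R,\R),\quad g(0)=g'(0)=0.
\end{align}
Then $\partial_t^2+1\colon H^{s+2}(\T)\to H^s(\T)$ is invertible. By the implicit function theorem, \eqref{eq:SG} has a unique small $T$-periodic solution $b_\eps(t)$ that is independent of $x$. This \emph{background} is smooth in $(\eps,t)$ and satisfies
\begin{align}\label{eq:background}
b_\eps=\eps b_*+\cO(\eps^2),\qquad b_*''+b_*=F.
\end{align}

\subsection{General periodic forcing}

The \emph{Melnikov function} is the energy gained by the breather in one period, to first order in $\eps$:
\begin{align}\label{eq:Melnikov}
\cM(\theta)=\langle F(\cdot+\theta)-B_t,B_t\rangle
=4\pi\omega\int_0^T\frac{F(t+\theta)\cos\omega t}{\sqrt{1-\beta^2\cos^2\omega t}}\de t-32\pi\arccos\omega.
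\end{align}
The second equality is proved in Appendix~\ref{app}. The \emph{Floquet spectrum} of a $T$-periodic solution is the spectrum in $\cH$ of the time-$T$ map of the linearized equation.

\begin{Theorem}[Phase-locked breathers]\label{thm:main}
Assume~\eqref{eq:ass} and fix $\gamma\in(0,\frac12)$. Let $\theta_0\in\R$ satisfy $\cM(\theta_0)=0$ and $\cM'(\theta_0)\neq0$. There are $C,\eps_0>0$ such that, for each $\eps\in(0,\eps_0)$, equation~\eqref{eq:SG} has a smooth, even, $T$-periodic solution $u_\eps$ with the following properties.
\begin{itemize}
\item[(i)] \emph{(Localization).} For some $\theta_\eps$ with $|\theta_\eps-\theta_0|\le C\eps$, the remainder $R(x,t)=u_\eps(x,t)-B(x,t-\theta_\eps)-b_\eps(t)$ satisfies
\[
|R|+|R_t|+|R_x|\le C\eps\,\eu^{-\eps|x|/4}\qquad\text{on }\R^2.
\]
\item[(ii)] \emph{(Asymptotic stability).} Let $\cM'(\theta_0)<0$. Then the Floquet spectrum of $u_\eps$ consists of the algebraically simple eigenvalue $1$ and a compact subset of $\{|z|<\eu^{-\gamma\eps T}\}$. Moreover, there are $C_\eps,\eta_\eps>0$ such that every solution $u$ with $\eta:=\|\mathbf{u}(0)-\mathbf{u}_\eps(0)\|_{\cH}\le\eta_\eps$ exists for all $t\geq0$ and satisfies
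\[
\|\mathbf{u}(t)-\mathbf{u}_\eps(\cdot-a,t)\|_{\cH}\le C_\eps\eta\,\eu^{-\gamma\eps t},\qquad t\ge0,
\]
for some $a\in\R$ with $|a|\le C_\eps\eta$.
\item[(iii)] \emph{(Instability).} Let $\cM'(\theta_0)>0$. Then the Floquet spectrum contains an eigenvalue $\eu^{\lambda T}$ with
\[
\lambda=\sqrt{\frac{\eps\beta\cM'(\theta_0)}{32\pi\omega}}+\cO(\eps),
\]
and $u_\eps$ is Lyapunov unstable with respect to even perturbations in $\cH$.
\end{itemize}
\end{Theorem}

The condition $\cM(\theta_0)=0$ cannot be dropped.

\begin{Theorem}[Necessity]\label{thm:necessary}
Assume~\eqref{eq:ass}. Let $\eps_j\downarrow0$, and let $u_j$ be $T$-periodic solutions of~\eqref{eq:SG} with $\eps=\eps_j$. If $\mathbf{u}_j-\mathbf{b}_{\eps_j}\to\mathbf{B}(\cdot-\theta)$ in $C(\T,\cH)$, then $\cM(\theta)=0$.
\end{Theorem}

\begin{Remark}
The function $\cM$ does not involve $g$. Thus Theorem~\ref{thm:main} also applies to perturbed nonlinearities for which the conservative breather family is destroyed~\cite{BMW,Denzler}. The drive need not have minimal period $T$, so subharmonic locking is included. We make no claim at the frequencies $\omega=1/n$, where a harmonic sits at the edge of the essential spectrum.
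\end{Remark}

\subsection{Sinusoidal forcing}

Let $\mathsf{K}(\beta)$ and $\mathsf{E}(\beta)$ be the complete elliptic integrals of modulus $\beta$. The threshold predicted in~\cite{LS} is
\[
\Gamma_*(\omega)=\frac{2\beta^2\arccos\omega}{\mathsf{K}(\beta)-\mathsf{E}(\beta)}.
\]

\begin{Corollary}[Locking threshold]\label{cor:threshold}
Assume~\eqref{eq:ass} with $F(t)=\Gamma\cos\omega t$ and $\Gamma\geq0$.
\begin{itemize}
\item[(i)] Let $\Gamma>\Gamma_*(\omega)$. For all small $\eps>0$ there are two phase-locked breathers, with limiting phases $\theta_\pm=\pm\omega^{-1}\arccos(\Gamma_*/\Gamma)$. The one at $\theta_+$ is asymptotically stable up to translations, and the one at $\theta_-$ is unstable.
\item[(ii)] Let $\Gamma<\Gamma_*(\omega)$. There is $\eta>0$ such that, for all small $\eps>0$, no $T$-periodic solution $u$ has $\mathbf{u}-\mathbf{b}_\eps$ within distance $\eta$ in $C(\T,\cH)$ of a space-time translate of $\mathbf{B}$.
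\end{itemize}
\end{Corollary}

\subsection{Method of proof and challenges}

Our strategy has parallels with the study of forced Lugiato--Lefever pulses by Bengel and de Rijk~\cite{BdR}. As they do, we write the solution as the sum of a conservative soliton, a small periodic background and a correction. Their central idea for dark pulses addresses a soliton whose linearization has neutral essential spectrum. One follows the critical spatial Floquet exponents as the perturbation is switched on, and uses the weak hyperbolicity that they acquire. We use the structure behind their stability analysis of bright pulses, see also~\cite{Bengel}. The linearization is a Hamiltonian system shifted by the damping, so it suffices to show that the Hamiltonian part grows more slowly than the damping rate.

In~\cite{BdR} one pair of exponents is critical, the forcing splits it, and the damping is then added as a regular perturbation. Here there is one critical pair for each resonant harmonic. The damping moves all of them off the imaginary axis, but only by $\cO(\eps)$. The inverse of the linear part therefore has norm of order $1/\eps$, while the residual has order $\eps$, and a direct contraction argument fails. We separate localized from nonlocalized terms. On localized terms the inverse stays bounded and converges to an outgoing Green operator, as in the limiting absorption principle. The nonlocalized terms have size $\cO(\eps^2)$ relative to the correction, which compensates for the loss of $1/\eps$.

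It remains to exclude outgoing time-periodic solutions of the linearization about $B$, other than those given by symmetries. Energy flux does not exclude them, because the potential depends on time. We use instead a second-order differential operator that maps free Klein--Gordon waves to solutions of the linearized equation. That such a map should exist is suggested by the squared-eigenfunction and B\"acklund methods of~\cite{MS,MP}. We give a real, nonsingular formula and verify it directly.

For stability, the Krein index count of~\cite{BdR} is not available. The problem is time-periodic, and the two Jordan blocks at the multiplier $1$ are embedded in essential spectrum that fills the unit circle. We use compactness away from $1$ and a bordered, or Grushin, problem~\cite{SZ} near $1$. The Hamiltonian structure cancels the leading odd terms in the resulting reduced Evans function. The growth rate caused by radiation is then $\cO(\eps^{3/2})$, which is less than the damping rate $\eps/2$.

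\section{Linearization about the conservative breather}\label{sec:linear}

Set
\[
L_0=\partial_t^2-\partial_x^2+1,\qquad V=1-\cos B\geq0,\qquad L=L_0-V.
\]
The potential $V$ and its derivatives are $\cO(\eu^{-2\beta|x|})$. Let $M_0\colon\cH\to\cH$ be the time-$T$ map of $Ly=0$. In this section we determine $M_0$ up to similarity.

\paragraph*{Symmetry modes.} We define one pair of functions for each parity:
\begin{align}\label{eq:modes}
(\psi,\tilde\psi)=\big(B_t,\ \omega\partial_\omega B-tB_t\big)\quad\text{(even)},\qquad
(\psi,\tilde\psi)=\big(B_x,\ xB_t\big)\quad\text{(odd)}.
\end{align}
They are $T$-periodic and decay like $(1+|x|)\eu^{-\beta|x|}$, together with all derivatives. The functions $\psi$ and $t\psi+\tilde\psi$ arise by differentiating $B$ along translations, changes of frequency and Lorentz boosts. Hence they solve $Ly=0$, that is,
\begin{align}\label{eq:chain}
L\psi=0,\qquad L\tilde\psi=-2\psi_t.
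\end{align}
We show in Appendix~\ref{app} that
\begin{align}\label{eq:mass}
m:=\langle\psi+2\tilde\psi_t,\psi\rangle=
\begin{cases}-32\pi\omega/\beta&\text{in the even case},\\ 16\beta T&\text{in the odd case}.\end{cases}
\end{align}
Let $\cN\subset\cH$ be the span of the Cauchy data of these four solutions at $t=0$. Since $B(x,0)=0$ and $B_t(x,0)=4\beta\sech\beta x$, we have $\cN=\cN_1\times\cN_2$ with
\[
\cN_1=\sech(\beta x)\Span\{1,x\},\qquad
\cN_2=\sech(\beta x)\Span\{\tanh\beta x,\ 1-\beta x\tanh\beta x\}.
\]
The space $\cN$ is invariant under $M_0$, which acts on it as two Jordan blocks with eigenvalue $1$.

\paragraph*{Radiation modes.} Put
\[
P=\omega^2\cosh^2\beta x,\quad Q=\beta^2\sin^2\omega t,\quad \tau=P+Q,\quad h=-\log\tau,\quad c=\frac{P-Q}{\tau}-\omega^2,
\]
and define
\[
\cD=\partial_x^2+h_x\partial_x+h_t\partial_t+c.
\]
The coefficients of $\cD$ are smooth, bounded and $T$-periodic. As $x\to\pm\infty$ they converge exponentially, with all derivatives, to those of $(\partial_x\mp\beta)^2$. The following identity is proved in Appendix~\ref{app}.

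\begin{Lemma}[Darboux transformation]\label{lem:Darboux}
If $L_0\phi=0$, then $L\cD\phi=0$.
\end{Lemma}

\begin{Proposition}[Floquet decomposition]\label{prop:Floquet}
There is an $M_0$-invariant splitting $\cH=\cN\oplus\cH_c$ into closed subspaces such that $M_0|_{\cH_c}$ is similar to a unitary operator without eigenvalues. In particular, every $T$-periodic solution of $Ly=0$ with $\mathbf{y}\in C(\R,\cH)$ lies in $\Span\{B_t,B_x\}$.
\end{Proposition}

\begin{proof}
Let $U$ be the time-$T$ map of $L_0\phi=0$ on $H^3(\R)\times H^2(\R)$. By the Fourier transform, $U$ is unitary for an equivalent norm and has no eigenvalues. At $t=0$ and $t=T$ we have
\[
h_t=h_{xt}=c_t=0,\qquad h_x=-2\beta\tanh\beta x,\qquad h_{tt}=-2\beta^2\sech^2\beta x,\qquad c=\beta^2.
\]
At these times the Cauchy data of $\cD\phi$ are therefore $\mathbf{D}(\phi,\phi_t):=(D_1\phi,D_2\phi_t)$, where
\[
D_1=\cosh(\beta x)\big(\partial_x^2+2\beta^2\sech^2\beta x\big)\sech(\beta x),\qquad
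D_2=\cosh(\beta x)\,\partial_x^2\,\sech(\beta x)
\]
are compositions of operators. Lemma~\ref{lem:Darboux} gives $M_0\mathbf{D}=\mathbf{D}U$.

The operators $D_j$ converge to $(\partial_x\mp\beta)^2$ at $\pm\infty$, and these limits have no imaginary characteristic roots. Hence $D_j\colon H^{k+2}(\R)\to H^k(\R)$ is Fredholm, and its range is the $L^2$-orthogonal complement of the kernel of the formal adjoint; see~\cite[Lemma~4.2]{Palmer}. The solutions of $f''+2\beta^2\sech^2(\beta x)f=0$ are spanned by $\tanh\beta x$ and $1-\beta x\tanh\beta x$. It follows that $D_1$ and $D_2$ are injective, with $\ker D_1^*=\cN_2$ and $\ker D_2^*=\cN_1$. So $\mathbf{D}$ is an isomorphism from $H^3\times H^2$ onto
\[
\cH_c:=(H^1\cap\cN_2^\perp)\times\cN_1^\perp.
\]
The $L^2$-pairing of $\cN_1$ with $\cN_2$ is nondegenerate. Indeed, it is diagonal by parity, and
\[
\int_\R\sech^2(\beta x)(1-\beta x\tanh\beta x)\de x=\frac1\beta,\qquad \int_\R x\sech^2(\beta x)\tanh(\beta x)\de x>0.
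\]
Thus $\cH=\cN\oplus\cH_c$. The last assertion follows because $\ker(M_0-I)\subset\cN$.
\end{proof}

\section{Existence of phase-locked breathers}\label{sec:existence}

Write $S(u)=\sin u-\eps g(u)$. It is convenient to shift time so that the breather stays fixed and the phase $\theta$ appears in the drive. The main result of this section is the following.

\begin{Proposition}[Existence]\label{prop:existence}
Let $\theta_0$ be a simple zero of $\cM$. For small $\eps>0$ there are $\theta_\eps=\theta_0+\cO(\eps)$ and a real, even function $w_\eps$ such that
\[
\unu=B+b_\eps(\cdot+\theta_\eps)+\eps w_\eps
\]
solves~\eqref{eq:SG} with $F$ replaced by $F(\cdot+\theta_\eps)$. All derivatives of $w_\eps$ lie in $X^0_{\eps/4}$, and
\begin{align}\label{eq:wbounds}
\|w_\eps\|_{2,\eps/4}+\|\partial_xw_\eps\|_{1,\eps/4}\le C,\qquad \|w_\eps-w_0\|_{1,-\mu/2}\le C\eps.
\end{align}
Here $w_0\in X^2_0$ is independent of $\eps$, and $u_1:=b_*(\cdot+\theta_0)+w_0$ satisfies
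\begin{align}\label{eq:u1}
Lu_1=F(\cdot+\theta_0)-B_t+g(B).
\end{align}
\end{Proposition}

\paragraph*{Spatial exponents.} For $\Lambda\in\C$ put $L_0(\Lambda)=(\partial_t+\Lambda)^2-\partial_x^2+1$. On the harmonic $\eu^{\iu n\omega t}$ this operator acts as $\kappa_n^2-\partial_x^2$, where
\[
\kappa_n(\Lambda)^2=1+\zeta^2,\qquad \zeta=\iu n\omega+\Lambda.
\]
Since $1/\omega\notin\N$, there is $\delta_0\in(0,\mu)$ such that $|1+\zeta^2|\geq C^{-1}(1+|n|)^2$ for all $n\in\Z$ and $|\Lambda|<\delta_0$. If $\Re\Lambda>0$, then $1+\zeta^2\notin(-\infty,0]$. We can therefore choose $\kappa_n$ analytic in $|\Lambda|<\delta_0$ with $\Re\kappa_n>0$ for $\Re\Lambda>0$. For $\Re\Lambda\geq0$ we have
\begin{align}\label{eq:kappa}
|\kappa_n|\geq C^{-1}(1+|n|),\qquad|\kappa_n'|=|\zeta/\kappa_n|\le C,\qquad \Re\kappa_n\geq\Re\Lambda.
\end{align}
The last inequality follows from
\[
2(\Re\kappa_n)^2=|1+\zeta^2|+1+\Re(\zeta^2)\geq|\zeta|^2+\Re(\zeta^2)=2(\Re\Lambda)^2.
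\]
At $\Lambda=0$, the exponent $\kappa_n$ is positive if $|n|\omega<1$ and purely imaginary otherwise. For $f=\sum_nf_n(x)\eu^{\iu n\omega t}$ we define
\[
G(\Lambda)f=\sum_{n\in\Z}\eu^{\iu n\omega t}\int_\R\frac{\eu^{-\kappa_n|x-y|}}{2\kappa_n}f_n(y)\de y.
\]
Then $L_0(\Lambda)G(\Lambda)f=f$. The operator $G(\Lambda)$ preserves parity, and it preserves real-valuedness if $\Lambda$ is real.

\begin{Lemma}[Green operator]\label{lem:Green}
Let $s\in\N_0$, $|\Lambda|<\delta_0$ and $0\le\nu\le\frac12\Re\Lambda$. Put $p=G(\Lambda)f$. Then
\begin{align}
\|p\|_{s+1,\nu}+\|p_x\|_{s,\nu}&\le C\|f\|_{s,\mu},\label{eq:G1}\\
\|p\|_{s+1,\nu}+\|p_x\|_{s,\nu}&\le C(\Re\Lambda)^{-1}\|f\|_{s,\nu}\qquad\text{if }\Re\Lambda>0,\label{eq:G2}\\
\|p-G(0)f\|_{s,-\mu/2}&\le C|\Lambda|\,\|f\|_{s,\mu}.\label{eq:G3}
\end{align}
For $\Re\Lambda>0$, the operator $G(\Lambda)$ on $X^0_0$ is analytic in $\Lambda$, and $p$ is the only distributional solution of $L_0(\Lambda)p=f$ in $X^0_0$.
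\end{Lemma}

\begin{proof}
By~\eqref{eq:kappa}, the kernels $k_n(x)=\eu^{-\kappa_n|x|}/(2\kappa_n)$ satisfy
\[
(1+|n|)|k_n|+|\partial_xk_n|\le C\eu^{-|x|\Re\Lambda},\qquad|\partial_\Lambda k_n|\le C(1+|x|)\eu^{-|x|\Re\Lambda}.
\]
Minkowski's inequality gives
\[
\|p(x)\|_{H^{s+1}}+\|p_x(x)\|_{H^s}\le C\int_\R\eu^{-|x-y|\Re\Lambda}\|f(y)\|_{H^s}\de y,
\]
and~\eqref{eq:G1}, \eqref{eq:G2} follow. The bound on $\partial_\Lambda k_n$ gives~\eqref{eq:G3} and analyticity. If $\Re\kappa_n>0$, then $p_n''=\kappa_n^2p_n$ has no nonzero bounded solution, which proves uniqueness.
\end{proof}

\paragraph*{The limiting problem.} The next lemma is the nondegeneracy statement on which the construction rests.

\begin{Lemma}[Nondegeneracy]\label{lem:nondeg}
Let $s\in\{0,1\}$. Fix a parity and let $\psi$ be as in~\eqref{eq:modes}. Then $G(0)V\psi=\psi$. On the functions of that parity in $X^s_\mu$, the operator $I-VG(0)$ is Fredholm of index zero, with kernel $\Span\{V\psi\}$ and range $\{f:\langle f,\psi\rangle=0\}$.
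\end{Lemma}

\begin{proof}
By~\eqref{eq:G1}, the operator $VG(0)$ gains one derivative in each variable and improves the decay rate from $\mu$ to $2\beta$. It is therefore compact by the Arzel\`a--Ascoli theorem. Since $V\psi=L_0\psi$ and $\psi$ decays exponentially, integration by parts gives $G(0)V\psi=\psi$ and $\langle VG(0)f,\psi\rangle=\langle f,\psi\rangle$. So $V\psi$ lies in the kernel and the range is annihilated by $\psi$. It remains to show that the kernel is one-dimensional.

Let $f=VG(0)f$ and $p=G(0)f$. Then $Lp=0$, and~\eqref{eq:G1} gives $f=Vp\in X^1_\mu$, $p\in X^2_0$ and $p_x\in X^1_0$. Fix $n$ with $|n|\omega>1$, so that $\kappa_n=\kappa_n(0)$ is imaginary. As $x\to\pm\infty$,
\[
p_n(x)=a_n^\pm\eu^{\mp\kappa_nx}+o(1),\qquad a_n^\pm=\frac1{2\kappa_n}\int_\R\eu^{\pm\kappa_ny}f_n(y)\de y,
\]
and this expansion may be differentiated once. By Lemma~\ref{lem:Darboux}, $\chi=\cD(\eu^{\kappa_nx-\iu n\omega t})$ is a $T$-periodic solution of $L\chi=0$. It is asymptotic to $(\kappa_n\mp\beta)^2\eu^{\kappa_nx-\iu n\omega t}$ as $x\to\pm\infty$. The Wronskian
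\[
\int_0^T(p\chi_x-p_x\chi)\de t
\]
does not depend on $x$. Its limit at $-\infty$ is $0$, and its limit at $+\infty$ is $2T\kappa_n(\kappa_n-\beta)^2a_n^+$. Hence $a_n^+=0$, and therefore
\[
p_n(x)=\int_x^\infty\frac{\sinh\kappa_n(x-y)}{\kappa_n}f_n(y)\de y\qquad\text{for all }|n|\omega>1.
\]
The finitely many remaining harmonics have $\kappa_n>0$ and decay exponentially. Using parity, we conclude that $p\in X^2_\nu$ and $p_x\in X^1_\nu$ for some $\nu>0$. In particular $\mathbf{p}\in C(\R,\cH)$. Proposition~\ref{prop:Floquet} shows that $p$ is a multiple of $\psi$, so $f$ is a multiple of $V\psi$.
\end{proof}

\paragraph*{Solving the nonlinear problem.} Abbreviate $b=b_\eps(\cdot+\theta)$. The function $B+b+\eps w$ solves~\eqref{eq:SG} with drive $F(\cdot+\theta)$ if and only if
\begin{align}\label{eq:w}
L_0(\eps/2)w=N_\infty(w,\theta)+N_{\mathrm{loc}}(w,\theta),
\end{align}
where
\begin{align*}
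N_\infty(w,\theta)&=\big(1+\tfrac14\eps^2\big)w-\eps^{-1}\big(S(b+\eps w)-S(b)\big),\\
N_{\mathrm{loc}}(w,\theta)&=\eps^{-1}\big(\sin B+S(b+\eps w)-S(B+b+\eps w)\big)-B_t.
\end{align*}
We have $S'(v)=1+\cO(v^2+\eps|v|)$, and $N_{\mathrm{loc}}+B_t$ vanishes where $B=0$. Together with~\eqref{eq:background}, Taylor's theorem gives
\begin{align}\label{eq:N}
N_\infty=\eps^2w\,n_1,\qquad
N_{\mathrm{loc}}=V\big(b_*(\cdot+\theta)+w\big)+g(B)-B_t+\eps B\,n_2.
\end{align}
Here $n_1$ and $n_2$ are functions of $(\eps,\theta,t,B,w)$ that are smooth up to $\eps=0$. Since $H^1(\T)$ is an algebra, they define smooth maps on $X^1_0$ whose derivatives are bounded on bounded sets.

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
We work with real, even functions. It suffices to find $w$, $\theta$ and a localized function $f$ such that
\begin{align}\label{eq:system}
w=G(\eps/2)\big(f+N_\infty(w,\theta)\big),\qquad f=N_{\mathrm{loc}}(w,\theta).
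\end{align}

Let $(f,\theta)$ range over a fixed ball in $X^1_\mu\times\R$. By~\eqref{eq:G1}, $G(\eps/2)f$ is bounded in $X^1_{\eps/4}$. By~\eqref{eq:G2} and~\eqref{eq:N}, the map $(w,\theta)\mapsto G(\eps/2)N_\infty(w,\theta)$ is $\cO(\eps)$ in $C^1$ on bounded subsets of $X^1_{\eps/4}\times\R$. The contraction principle thus solves the first equation in~\eqref{eq:system}. Its solution $w=W_\eps(f,\theta)$ is bounded in $C^1$ as a map into $X^1_{\eps/4}$, and it differs from $G(\eps/2)f$ by $\cO(\eps)$ in that norm. By~\eqref{eq:G3},
\begin{align}\label{eq:W}
W_\eps(f,\theta)=G(0)f+\cO(\eps)\qquad\text{in $C^1$, as a map into }X^1_{-\mu/2}.
\end{align}

Multiplication by $V$ maps $X^1_{-\mu/2}$ to $X^1_\mu$, and multiplication by $B$ maps $X^1_0$ to $X^1_\mu$. So the second equation in~\eqref{eq:system} takes the form $\cF_\eps(f,\theta)=0$, where $\cF_\eps=\cF_0+\cO(\eps)$ in $C^1$ as a map into $X^1_\mu$, and
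\[
\cF_0(f,\theta)=(I-VG(0))f-Vb_*(\cdot+\theta)-g(B)+B_t.
\]
We have $\langle g(B),B_t\rangle=0$ by periodicity. Moreover,
\begin{align}\label{eq:bF}
\langle Vb_*(\cdot+\theta),B_t\rangle=\langle b_*(\cdot+\theta),L_0B_t\rangle=\langle F(\cdot+\theta),B_t\rangle.
\end{align}
Hence $\langle\cF_0(f,\theta),B_t\rangle=-\cM(\theta)$.

Let $Z=\{f\in X^1_\mu:\langle f,B_t\rangle=0\}$. Since $\langle VB_t,B_t\rangle>0$, Lemma~\ref{lem:nondeg} shows that $I-VG(0)$ is an automorphism of $Z$. As $\cM(\theta_0)=0$, there is a unique $f_0\in Z$ with $\cF_0(f_0,\theta_0)=0$. As $\cM'(\theta_0)\neq0$, the derivative $A=D\cF_0(f_0,\theta_0)\colon Z\times\R\to X^1_\mu$ is invertible. For small $\eps$, the map $\mathrm{id}-A^{-1}\cF_\eps$ is a contraction of a small ball about $(f_0,\theta_0)$ in $Z\times\R$. Its fixed point satisfies $(f_\eps,\theta_\eps)=(f_0,\theta_0)+\cO(\eps)$.

Put $w_\eps=W_\eps(f_\eps,\theta_\eps)$ and $w_0=G(0)f_0$. The bounds~\eqref{eq:wbounds} follow from~\eqref{eq:G1}, \eqref{eq:G2} and~\eqref{eq:W}. The equation $\cF_0(f_0,\theta_0)=0$ reads $L_0w_0=Vu_1+g(B)-B_t$, which is~\eqref{eq:u1}. Finally, if $w_\eps\in X^s_{\eps/4}$ with $s\geq1$, then the right-hand side of~\eqref{eq:w} lies in $X^s_{\eps/4}$, and~\eqref{eq:G2} gives $w_\eps\in X^{s+1}_{\eps/4}$ and $\partial_xw_\eps\in X^s_{\eps/4}$. So this holds for all $s$. The higher $x$-derivatives are then controlled by~\eqref{eq:w}.
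\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:necessary}.} After shifting time by $\theta$, write $\eps=\eps_j$, $b=b_\eps(\cdot+\theta)$ and $v=u_j-b$. Then $\mathbf{v}\to\mathbf{B}$ in $C(\T,\cH)$, and
\[
v_{tt}-v_{xx}+\eps v_t+S(b+v)-S(b)=0.
\]
The energy identity for this equation is
\begin{multline*}
\frac{\mathrm{d}}{\mathrm{d}t}\int_\R\Big(\tfrac12v_t^2+\tfrac12v_x^2+\int_0^v\big(S(b+r)-S(b)\big)\de r\Big)\de x\\
=-\eps\int_\R v_t^2\de x+b'\int_\R\big(S(b+v)-S(b)-vS'(b)\big)\de x.
\end{multline*}
The last integrand is $v^2$ times a smooth function of $(\eps,b,v)$, so it converges to $\sin B-B$ in $L^1(\R)$, uniformly in $t$. Integrate over one period, divide by $\eps$, and let $j\to\infty$. Using~\eqref{eq:bF}, we obtain
\[
\langle B_t,B_t\rangle=\langle b_*'(\cdot+\theta),\sin B-B\rangle=\langle b_*(\cdot+\theta),VB_t\rangle=\langle F(\cdot+\theta),B_t\rangle.
\]
This says that $\cM(\theta)=0$.\qed

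\section{Stability of phase-locked breathers}\label{sec:stability}

Let $\unu$ be the solution from Proposition~\ref{prop:existence}, and fix $\sigma\in(0,\frac12-\gamma)$. Constants in this section may depend on $\sigma$. The linearized equation is
\[
v_{tt}+\eps v_t-v_{xx}+S'(\unu)v=0.
\]
The substitution $y=\eu^{\eps t/2}v$ turns it into the Hamiltonian equation
\begin{align}\label{eq:Ham}
y_{tt}-y_{xx}+\big(S'(\unu)-\tfrac14\eps^2\big)y=0.
\end{align}
Let $M_\eps$ be the time-$T$ map of~\eqref{eq:Ham} on $\cH$. The linearized period map of $\unu$ is similar to $\eu^{-\eps T/2}M_\eps$. We must therefore locate the spectrum of $M_\eps$ in $\{|z|>\eu^{\sigma\eps T}\}$.

By~\eqref{eq:background} and~\eqref{eq:wbounds}, the potential has the expansion
\begin{align}\label{eq:potential}
S'(\unu)-\tfrac14\eps^2=\cos B+\eps q+\eps^2r_\eps,\qquad q=-u_1\sin B-g'(B).
\end{align}
The functions $q$ and $r_\eps$ are continuous, even and $T$-periodic. They satisfy $|q|\le C\eu^{-\beta|x|}$ and $|r_\eps|\le C$. Here we used that the decay of $\sin B$ absorbs the growing weight in the second bound of~\eqref{eq:wbounds}.

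\paragraph*{Spectrum away from the multiplier $1$.} Only the absence of eigenvalues in Proposition~\ref{prop:Floquet} is needed here.

\begin{Lemma}[Confinement of the spectrum]\label{lem:away}
Let $\delta_1>0$. For small $\eps>0$, every point $z$ of the spectrum of $M_\eps$ with $|z|>\eu^{\sigma\eps T}$ is an isolated eigenvalue of finite multiplicity and satisfies $|z-1|<\delta_1$.
\end{Lemma}

\begin{proof}
Let $\Phi(t,s)$ be the evolution operator of $Ly=0$ on $\cH$. Duhamel's formula and~\eqref{eq:potential} give
\[
M_\eps=M_0+\eps K+\cO(\eps^2),\qquad
K=-\int_0^T\Phi(T,s)\begin{pmatrix}0&0\\ q(\cdot,s)&0\end{pmatrix}\Phi(s,0)\de s.
\]
Multiplication by $q(\cdot,s)$ is compact from $H^1$ to $L^2$. By dominated convergence, $K$ maps weakly null sequences to null sequences, so $K$ is compact.

Let $\tilde M$ equal $M_0$ on $\cH_c$ and vanish on $\cN$. Proposition~\ref{prop:Floquet} gives $\|(z-\tilde M)^{-1}\|\le C/\eps$ for $|z|>\eu^{\sigma\eps T}$. Hence $z-M_\eps$ is a compact perturbation of the invertible operator $z-\tilde M+\cO(\eps^2)$. It is invertible for large $|z|$, so the analytic Fredholm theorem proves the first assertion.

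Now assume in addition that $|z-1|\geq\delta_1$. Then $(z-M_0)^{-1}$ is uniformly bounded on $\cN$ and is $\cO(1/\eps)$ on $\cH_c$. Let $U$ be the unitary operator from Proposition~\ref{prop:Floquet}, and let $\varrho_\phi$ be its spectral measure for a vector $\phi$. Then
\[
\eps^2\|(z-U)^{-1}\phi\|^2=\int\frac{\eps^2}{|z-\zeta|^2}\de\varrho_\phi(\zeta)\le C\varrho_\phi\big(\{|\zeta-z|\le\sqrt\eps\}\big)+\eps\|\phi\|^2.
\]
This tends to zero uniformly in $z$, because $\varrho_\phi$ has no atoms. So $\eps(z-M_0)^{-1}$ is bounded and tends to zero strongly, uniformly in $z$. Since $K$ is compact, $\|(z-M_0)^{-1}(M_\eps-M_0)\|\to0$ uniformly in $z$. Thus $z-M_\eps$ is invertible for small $\eps$.
\end{proof}

\paragraph*{Reduction near the multiplier $1$.} It remains to study eigenvalues $z=\eu^{\Lambda T}$ with $\Lambda$ in
\[
\Sigma=\{\Lambda\in\C:|\Lambda|<\delta,\ \Re\Lambda>\sigma\eps\},
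\]
where $\delta\in(0,\delta_0)$ is small and independent of $\eps$. Note that $\eps\le C|\Lambda|$ on $\Sigma$. An eigenvector of $M_\eps$ gives a solution $y=\eu^{\Lambda t}p$ of~\eqref{eq:Ham}, where $p\in X^0_0$ satisfies
\[
\cL(\Lambda)p=0,\qquad\cL(\Lambda):=L_0(\Lambda)-V+\eps q+\eps^2r_\eps.
\]
Both $M_\eps$ and $\cL(\Lambda)$ preserve parity. From now on we fix a parity, restrict all spaces to it, and take $\psi,\tilde\psi,m$ from~\eqref{eq:modes} and~\eqref{eq:mass}.

\begin{Lemma}[Bordered problem]\label{lem:bordered}
For small $\delta$ and $\eps$, all $\Lambda\in\Sigma$ and all $f\in X^0_\mu$, the problem
\begin{align}\label{eq:bordered}
\cL(\Lambda)p=f+\alpha\psi,\qquad\langle p,\psi\rangle=0
\end{align}
has a unique solution $(p,\alpha)\in X^0_0\times\C$, which is analytic in $\Lambda$. The operator $\cR(\Lambda)\colon f\mapsto p$ satisfies
\[
\|\cR(\Lambda)f\|_{0,\sigma\eps/2}\le C\|f\|_{0,\mu},\qquad
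\|(\cR(\Lambda)-\cR_0)f\|_{0,-\mu/2}\le C|\Lambda|\,\|f\|_{0,\mu},
\]
where $\cR_0\colon X^0_\mu\to X^0_0$ is bounded and independent of $\Lambda$ and $\eps$.
\end{Lemma}

\begin{proof}
Let $\nu\in\{0,\sigma\eps/2\}$. By~\eqref{eq:G2}, the operator $\eps^2G(\Lambda)r_\eps$ has norm $\cO(\eps)$ on $X^0_\nu$. Hence
\[
\tilde G=\big(I+\eps^2G(\Lambda)r_\eps\big)^{-1}G(\Lambda)
\]
inverts $L_0(\Lambda)+\eps^2r_\eps$ on $X^0_\nu$ and is analytic in $\Lambda$. By~\eqref{eq:G1} and~\eqref{eq:G3}, it is uniformly bounded from $X^0_\mu$ to $X^0_\nu$, and $\tilde G=G(0)+\cO(|\Lambda|)$ from $X^0_\mu$ to $X^0_{-\mu/2}$.

A pair $(p,\alpha)\in X^0_0\times\C$ solves~\eqref{eq:bordered} if and only if $p=\tilde G\varphi$, where $\varphi\in X^0_\mu$ satisfies
\[
\varphi-(V-\eps q)\tilde G\varphi-\alpha\psi=f,\qquad\langle\tilde G\varphi,\psi\rangle=0.
\]
As an operator on $X^0_\mu\times\C$, the left-hand side is an $\cO(|\Lambda|)$-perturbation of
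\[
(\varphi,\alpha)\mapsto\big((I-VG(0))\varphi-\alpha\psi,\ \langle G(0)\varphi,\psi\rangle\big).
\]
By Lemma~\ref{lem:nondeg}, this operator is Fredholm of index zero. It is also injective. For an element of its kernel, pairing the first component with $\psi$ gives $\alpha=0$. Then $\varphi=aV\psi$ for some $a\in\C$, and the second component gives $a\langle\psi,\psi\rangle=0$. A Neumann series completes the proof.
\end{proof}

Set $\psi^\pm=\psi\pm\Lambda\tilde\psi$, and apply the differential expression $\cL(\pm\Lambda)$ to it. By~\eqref{eq:chain},
\begin{align}\label{eq:rho}
\rho^\pm:=\cL(\pm\Lambda)\psi^\pm=\Lambda^2(\psi+2\tilde\psi_t)\pm\Lambda^3\tilde\psi+(\eps q+\eps^2r_\eps)\psi^\pm.
\end{align}
We define $p(\Lambda)$ and the \emph{reduced Evans function} $E\colon\Sigma\to\C$ by
\[
p(\Lambda)=\psi^+-\cR(\Lambda)\rho^+,\qquad E(\Lambda)=\langle\cL(\Lambda)p(\Lambda),\psi^-\rangle.
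\]
For small $\delta$ we have $\langle\psi^\pm,\psi\rangle\neq0$. By construction, $p$ and $E$ are analytic and
\begin{align}\label{eq:pE}
\cL(\Lambda)p(\Lambda)=\frac{E(\Lambda)}{\langle\psi^-,\psi\rangle}\,\psi,\qquad\langle p(\Lambda),\psi\rangle=\langle\psi^+,\psi\rangle\neq0.
\end{align}

\begin{Lemma}[Reduced Evans function]\label{lem:Evans}
For $\Lambda\in\Sigma$, the number $\eu^{\Lambda T}$ is an eigenvalue of $M_\eps$ in the chosen parity class if and only if $E(\Lambda)=0$. It is algebraically simple in that class if $E'(\Lambda)\neq0$. Moreover,
\begin{align}\label{eq:Eexp}
E(\Lambda)=m\Lambda^2+d_\eps+\cO\big(|\Lambda|^4+\eps|\Lambda|^2\big)\qquad\text{on }\Sigma,
\end{align}
where $d_\eps=\eps\langle q\psi,\psi\rangle+\cO(\eps^2)$ does not depend on $\Lambda$. In the even case, $\langle q\psi,\psi\rangle=\cM'(\theta_0)$.
\end{Lemma}

\begin{proof}
Let $0\neq p\in X^0_0$ solve $\cL(\Lambda)p=0$. Choose $a$ such that $\langle p-ap(\Lambda),\psi\rangle=0$. By~\eqref{eq:pE}, the function $p-ap(\Lambda)$ solves~\eqref{eq:bordered} with $f=0$. Uniqueness gives $p=ap(\Lambda)$ and $E(\Lambda)=0$. In particular, eigenspaces are one-dimensional.

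Conversely, let $E(\Lambda)=0$ and $\nu=\sigma\eps/2$. Then $p=p(\Lambda)\in X^0_\nu$ is a nonzero solution of
\[
L_0(\Lambda)p=\big(1+\tfrac14\eps^2-S'(\unu)\big)p.
\]
Applying~\eqref{eq:G2} twice gives $p\in X^2_\nu$ and $p_x\in X^1_\nu$. So $\eu^{\Lambda t}p$ is a finite-energy solution of~\eqref{eq:Ham}, and its Cauchy data form an eigenvector of $M_\eps$.

A Jordan chain at this eigenvalue would give a solution $\eu^{\Lambda t}(tp(\Lambda)+p_1)$ of~\eqref{eq:Ham} with $p_1\in X^0_0$. This means that $\cL(\Lambda)p_1+2(\partial_t+\Lambda)p(\Lambda)=0$. Differentiating~\eqref{eq:pE} with respect to $\Lambda$ and subtracting, we find
\[
\cL(\Lambda)\big(p'(\Lambda)-p_1\big)=\frac{E'(\Lambda)}{\langle\psi^-,\psi\rangle}\,\psi.
\]
After subtracting a multiple of $p(\Lambda)$, this is again~\eqref{eq:bordered} with $f=0$. Hence $E'(\Lambda)=0$.

We turn to~\eqref{eq:Eexp}. The formal transpose of $\cL(\Lambda)$ is $\cL(-\Lambda)$, and $\psi^-$ decays exponentially. Therefore
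\[
E(\Lambda)=\langle\rho^+,\psi^-\rangle-\langle\cR(\Lambda)\rho^+,\rho^-\rangle.
\]
Since $\langle\tilde\psi_t,\tilde\psi\rangle=0$, the odd powers of $\Lambda$ cancel in the first term:
\[
\langle\rho^+,\psi^-\rangle=m\Lambda^2-\Lambda^4\langle\tilde\psi,\tilde\psi\rangle+\langle\eps q+\eps^2r_\eps,\ \psi^2-\Lambda^2\tilde\psi^2\rangle.
\]
By~\eqref{eq:rho} and $\eps\le C|\Lambda|$, we have $\rho^\pm=\eps q\psi+\cO(|\Lambda|^2)$ in $X^0_\mu$. Lemma~\ref{lem:bordered} then gives
\[
\langle\cR(\Lambda)\rho^+,\rho^-\rangle=\eps^2\langle\cR_0(q\psi),q\psi\rangle+\cO\big(|\Lambda|^4+\eps|\Lambda|^2\big).
\]
This proves~\eqref{eq:Eexp}, with
\[
d_\eps=\eps\langle q\psi,\psi\rangle+\eps^2\big(\langle r_\eps\psi,\psi\rangle-\langle\cR_0(q\psi),q\psi\rangle\big).
\]

Finally, let $\psi=B_t$. Differentiating $LB_t=0$ in $t$ gives $LB_{tt}=B_t^2\sin B$. Using~\eqref{eq:potential} and~\eqref{eq:u1}, we compute
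\begin{align*}
\langle qB_t,B_t\rangle&=-\langle u_1,LB_{tt}\rangle-\langle\partial_tg(B),B_t\rangle\\
&=-\langle F(\cdot+\theta_0)-B_t+g(B),B_{tt}\rangle+\langle g(B),B_{tt}\rangle\\
&=\langle F'(\cdot+\theta_0),B_t\rangle=\cM'(\theta_0).\qedhere
\end{align*}
\end{proof}

\begin{Proposition}[Floquet spectrum]\label{prop:spectrum}
Let $\eps>0$ be small.
\begin{itemize}
\item[(i)] If $\cM'(\theta_0)<0$, then the spectrum of $M_\eps$ in $\{|z|>\eu^{\sigma\eps T}\}$ consists of the algebraically simple eigenvalue $\eu^{\eps T/2}$.
\item[(ii)] If $\cM'(\theta_0)>0$, then $M_\eps$ has an even eigenvector with eigenvalue $\eu^{\Lambda T}$, where $\Lambda=\Lambda_0+\cO(\eps)$ and $\Lambda_0=(\eps\beta\cM'(\theta_0)/(32\pi\omega))^{1/2}$.
\end{itemize}
\end{Proposition}

\begin{proof}
Take $\delta$ and $\eps$ so small that the error term in~\eqref{eq:Eexp} is at most $\frac12|m||\Lambda|^2$. By Lemmas~\ref{lem:away} and~\ref{lem:Evans}, it suffices to find the zeros of $E$ in $\Sigma$ for both parities.

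In the odd case, translation invariance gives $\cL(\eps/2)\unu_x=0$. Since $\eps/2\in\Sigma$, we have $E(\eps/2)=0$. Hence $d_\eps=-\frac14m\eps^2+\cO(\eps^3)$ and
\[
E(\Lambda)=m\big(\Lambda^2-\tfrac14\eps^2\big)+\cO\big(|\Lambda|^4+\eps|\Lambda|^2\big).
\]
Every zero in $\Sigma$ satisfies $|\Lambda|\le C\eps$. As $\Re\Lambda>0$, it then satisfies $\Lambda=\eps/2+\cO(\eps^2)$. Rouch\'e's theorem on the circle $|\Lambda-\eps/2|=\frac12(\frac12-\sigma)\eps$ shows that $\eps/2$ is the only zero and that it is simple.

In the even case, $m=-32\pi\omega/\beta$ and $d_\eps=\eps\cM'(\theta_0)+\cO(\eps^2)$. Every zero in $\Sigma$ satisfies $|\Lambda|^2\le C\eps$, and therefore
\[
\Lambda^2=\frac{\eps\beta\cM'(\theta_0)}{32\pi\omega}+\cO(\eps^2).
\]
If $\cM'(\theta_0)<0$, this forces $\Re\Lambda=\cO(\eps^{3/2})$, which contradicts $\Re\Lambda>\sigma\eps$. So there is no zero, and (i) follows. If $\cM'(\theta_0)>0$, consider the circle $|\Lambda-\Lambda_0|=\eps$. On it we have $E(\Lambda)=m(\Lambda^2-\Lambda_0^2)+\cO(\eps^2)$, and the first term has size $\eps^{3/2}$. Rouch\'e's theorem yields a zero inside the circle, which proves (ii).
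\end{proof}

\paragraph*{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold}.} Put $u_\eps(x,t)=\unu(x,t-\theta_\eps)$. Assertion (i) of the theorem follows from Proposition~\ref{prop:existence} and the embedding $H^1(\T)\subset L^\infty(\T)$. Period maps with different initial times have similar linearizations. The spectral statements in (ii) and (iii) therefore follow from Proposition~\ref{prop:spectrum}, after multiplication by $\eu^{-\eps T/2}$, because $\sigma-\frac12<-\gamma$.

For the nonlinear statements we fix $\eps$ and allow constants to depend on it. The map $v\mapsto S(u_\eps+v)-S(u_\eps)$ is smooth from $H^1(\R)$ to $L^2(\R)$. Hence the period map
\[
\Pi\colon\mathbf{u}(0)-\mathbf{u}_\eps(0)\mapsto\mathbf{u}(T)-\mathbf{u}_\eps(T)
\]
is defined and smooth near $0\in\cH$. It has the smooth curve of fixed points $\mathbf{v}_a=\mathbf{u}_\eps(\cdot-a,0)-\mathbf{u}_\eps(\cdot,0)$, whose tangent at $a=0$ is a nonzero eigenvector of $D\Pi(0)$ with eigenvalue $1$.

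Let $\cM'(\theta_0)<0$, and let $\cH_s$ be the spectral complement of this eigenvector. Choose an equivalent norm on $\cH_s$ in which $\|D\Pi(0)|_{\cH_s}\|<\eu^{-\gamma\eps T}$. The map $(a,\mathbf{r})\mapsto\mathbf{v}_a+\mathbf{r}$ is a local chart $\R\times\cH_s\to\cH$. In this chart $\Pi(a,0)=(a,0)$, so that
\[
\Pi(a,\mathbf{r})=\big(a,D\Pi(0)\mathbf{r}\big)+\cO\big((|a|+\|\mathbf{r}\|)\|\mathbf{r}\|\big).
\]
For small initial data, induction shows that the iterates $(a_k,\mathbf{r}_k)$ stay in the chart and satisfy
\[
\|\mathbf{r}_k\|\le\eu^{-\gamma\eps Tk}\|\mathbf{r}_0\|,\qquad|a_{k+1}-a_k|\le\|\mathbf{r}_k\|.
\]
Thus $a_k$ converges to some $a$ at the same exponential rate. Lipschitz dependence on the data over one period gives the estimate in (ii) for all $t\geq0$.

If $\cM'(\theta_0)>0$, then $D\Pi(0)$ has spectral radius greater than $1$ on the invariant subspace of even functions. A fixed point of a $C^2$ map on a Banach space with this property is Lyapunov unstable~\cite[Theorem~5.1.5]{Henry}. This proves (iii).

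For the corollary we use
\[
\int_0^{\pi/2}\frac{\cos^2s}{\sqrt{1-\beta^2\cos^2s}}\de s=\frac{\mathsf{K}(\beta)-\mathsf{E}(\beta)}{\beta^2}.
\]
With $F(t)=\Gamma\cos\omega t$, formula~\eqref{eq:Melnikov} becomes
\[
\cM(\theta)=32\pi\arccos(\omega)\Big(\frac{\Gamma}{\Gamma_*}\cos\omega\theta-1\Big).
\]
If $\Gamma>\Gamma_*$, then $\theta_\pm$ are zeros with $\cM'(\theta_+)<0<\cM'(\theta_-)$, and Theorem~\ref{thm:main} gives (i). If $\Gamma<\Gamma_*$, then $\cM$ has no zero. If (ii) failed, translation invariance in $x$ and compactness of $\T$ would give a sequence as in Theorem~\ref{thm:necessary}, which is impossible.\qed

\appendix
\section{Technical computations}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:Darboux}]
Write $\Box=\partial_t^2-\partial_x^2$. The operator $L_0$ annihilates all derivatives of $\phi$. Applying the product rule and substituting $\phi_{tt}=\phi_{xx}-\phi$, we obtain
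\begin{align*}
L\cD\phi={}&(2\Box h-V)\phi_{xx}+(\Box h_x-Vh_x-2c_x)\phi_x\\
&+(\Box h_t-Vh_t+2c_t)\phi_t+(\Box c-Vc-2h_{tt})\phi.
\end{align*}
We show that all four coefficients vanish. Since $\tan^2(B/4)=Q/P$, we have $V=8PQ/\tau^2$. Moreover,
\begin{align*}
P_x^2&=4\beta^2P(P-\omega^2),&P_{xx}&=2\beta^2(2P-\omega^2),\\
Q_t^2&=4\omega^2Q(\beta^2-Q),&Q_{tt}&=2\omega^2(\beta^2-2Q).
\end{align*}
These identities give
\[
\tau^2h_{tt}=4\omega^2PQ-2\beta^2\omega^2(P-Q),\qquad
\tau^2h_{xx}=-4\beta^2PQ-2\beta^2\omega^2(P-Q).
\]
As $\beta^2+\omega^2=1$, it follows that $2\Box h=V$.

Next, $c_x=2QP_x/\tau^2$ and $c_t=-2PQ_t/\tau^2$. Using $\Box h=V/2$ and $h=-\log\tau$, we find
\[
\Box h_x-Vh_x=\frac{(\tau^2V)_x}{2\tau^2}=2c_x,\qquad
\Box h_t-Vh_t=\frac{(\tau^2V)_t}{2\tau^2}=-2c_t.
\]

Finally,
\[
\tau^3\Box c=-2\tau(PQ_{tt}+QP_{xx})+4(PQ_t^2+QP_x^2),
\]
where
\[
PQ_{tt}+QP_{xx}=2\beta^2\omega^2(P-Q)+4(\beta^2-\omega^2)PQ,\qquad
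PQ_t^2+QP_x^2=4PQ(\beta^2P-\omega^2Q).
\]
Hence $\tau^3\Box c=(P-Q)(8PQ-4\beta^2\omega^2\tau)$, and so
\[
\tau^2(\Box c-Vc)=8\omega^2PQ-4\beta^2\omega^2(P-Q)=2\tau^2h_{tt}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\eqref{eq:mass}]
Let $y=t\psi+\tilde\psi$. Since $\psi$ and $y$ solve the linearized equation, the quantity
\[
\int_\R(\psi y_t-y\psi_t)\de x=\int_\R(\psi^2+\psi\tilde\psi_t-\tilde\psi\psi_t)\de x
\]
is constant in time. Its integral over one period is $m$. We evaluate it at $t=0$, where $B=0$ and $\frac12\int_\R B_t^2\de x=16\beta$. In the even case it equals
\[
\omega\int_\R B_t\,\partial_\omega B_t\de x=\omega\,\partial_\omega(16\beta)=-\frac{16\omega^2}{\beta}.
\]
In the odd case it equals $-\int_\R xB_tB_{xt}\de x=16\beta$. Multiplying by $T=2\pi/\omega$ gives~\eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:Melnikov}]
For $a\in\R$, the substitution $r=\sinh\beta x$ gives
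\[
\partial_a\int_\R\arctan(a\sech\beta x)\de x=\frac1\beta\int_\R\frac{\mathrm{d}r}{r^2+1+a^2}=\frac{\pi}{\beta\sqrt{1+a^2}}.
\]
Taking $a=(\beta/\omega)\sin\omega t$, we obtain
\[
\int_\R B_t\de x=\frac{4\pi\omega\cos\omega t}{\sqrt{1-\beta^2\cos^2\omega t}}.
\]
This gives the first term in~\eqref{eq:Melnikov}.

For the second term, write $B(x,t)=\mathcal{B}(x,\omega t;\omega)$, with $\mathcal{B}$ being $2\pi$-periodic in its second argument $s$. In the even case $\tilde\psi=\omega\partial_\omega\mathcal{B}$. Since $\langle B_t,B_t\rangle=\omega\int_\R\int_0^{2\pi}\mathcal{B}_s^2\de s\de x$, we get
\[
\frac{\mathrm{d}}{\mathrm{d}\omega}\langle B_t,B_t\rangle=\int_\R\int_0^{2\pi}\big(\mathcal{B}_s^2+2\omega\mathcal{B}_s\,\partial_\omega\mathcal{B}_s\big)\de s\de x=\frac m\omega=-\frac{32\pi}{\sqrt{1-\omega^2}}.
\]
Conservation of the energy $16\beta$ gives $\langle B_t,B_t\rangle\le32\beta T$, which tends to zero as $\omega\uparrow1$. Hence $\langle B_t,B_t\rangle=32\pi\arccos\omega$.
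\end{proof}

\end{document}
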